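\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Time}{\mathsf{Time}}
\newcommand{\Space}{\mathsf{Space}}
\newcommand{\Work}{\mathsf{Work}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\pool}{\mathsf{pool}}
\newcommand{\spl}{\mathsf{split}}
\newcommand{\Fast}{\mathsf{Fast}}
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\str}[1]{\ulcorner #1\urcorner}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\white}{{\circ}}
\newcommand{\black}{{\bullet}}

\begin{document}
\title{Natural Time and Space Are Reasonable\\ for Strong Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Natural Time and Space Are Reasonable for Strong Evaluation}
\institute{}
\maketitle

\begin{abstract}
The invariance thesis asks that a model of computation and Turing machines simulate each other with polynomial overhead in time and linear overhead in space. For the natural measures of the $\lambda$-calculus, the number of $\beta$-steps and the size of the largest term, this was known for weak evaluation. We prove it for evaluation to full normal form, by the leftmost strategy or any other external strategy, with size meaning just the number of constructors. The space overhead is constant for every fixed program. For an arbitrary initial term $t$ it is $O(\log\log|t|)$, and we prove unconditionally that this is optimal.

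The proofs rest on Accattoli and Barenbaum's division of strong evaluation into independent \emph{jobs}. We discard the normal form around the jobs, forget the names that it binds, and recover them by replaying the evaluation. For the leftmost strategy, the method also gives invariance down to logarithmic space.
\end{abstract}

\section{Introduction}
A cost model for the $\lambda$-calculus assigns a time and a space to every evaluation. According to Slot and van Emde Boas' \emph{invariance thesis} \cite{SvEB}, it is \emph{reasonable} if the calculus and Turing machines simulate each other with a polynomial overhead in time and a constant factor in space. We always ask that one simulation meet both bounds. The \emph{natural} measures are the number of $\beta$-steps and the size of the largest term. A Turing machine that has to follow a \emph{strong} evaluation, one that continues under abstractions and into arguments, faces three obstacles:
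\begin{enumerate}
\item \emph{Explosion}: terms can grow exponentially in the number of steps. Sharing avoids this, but it can take much more space than the terms do.
\item \emph{Names}: there are $m^m$ terms $\lambda x_1\ldots x_m.\,x_{i_1}\cdots x_{i_m}$, all with $3m-1$ constructors. Terms of size $S$ thus do not fit in $O(S)$ bits.
\item \emph{Input and output}: the first term contains the input and the last one contains the output. To reach logarithmic space, neither can be stored.
\end{enumerate}

\paragraph{The Problem.} Accattoli \cite{Acc18} asked whether the natural measures are reasonable. Forster, Kunze, and Roth \cite{FKR} answered positively for weak call-by-value computations with a Boolean result and at least linear space. Their size counts de Bruijn indices in unary, so the second obstacle does not arise. For strong evaluation, time alone is reasonable by a theorem of Accattoli and Dal Lago \cite{ADL}. As far as we know, the question for time and space has remained open in the strong case, where no reasonable measure of logarithmic space was known either.

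\paragraph{Jobs, Forgetting, and Replaying.} Accattoli and Barenbaum \cite{AB} divide a strong evaluation into independent jobs, each a weak evaluation. Their machine jumps from one job to the next instead of backtracking through the normal form computed so far, and a diamond property leaves the order of the jobs free. They leave complexity aside, as backtracking takes little time.

For space, however, jumping makes a large difference. If the computed part of the normal form is never revisited, it need not be stored. Moreover, a job never tests the variables bound in that part, so their names need not be stored either. We give each such variable a single bit, telling whether it belongs to one chosen binder, and replay the evaluation once for every binder.

\paragraph{The Price of a Variable.} There remain the variables bound inside a job. We cut jobs into blocks, each of which is a copy of a part of the initial term $t$. A block with more than $\log|t|$ nodes can afford a pointer into $t$, from which its variables are recovered. In a smaller block, a variable takes $\log\log|t|$ bits. This simple trade-off turns out to be optimal.

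\paragraph{Results.} Let $\kappa(t)$ be, up to rounding, the smaller of $\log\log|t|$ and the logarithm of the largest de Bruijn index of $t$. It is bounded by a constant when $t$ is a fixed program applied to a string. We prove the following.
\begin{enumerate}
\item \emph{Natural measures} (Theorem~\ref{thm:main}.1). A Turing machine normalizes $t$ in space $O(\kappa(t)\cdot S)$, where $S$ is the size of the largest term under the best scheduling of jobs. Its time is polynomial in the number of steps and in the sizes of the input and the output.
\item \emph{Logarithmic space} (Theorem~\ref{thm:main}.2). For leftmost evaluation, the same holds, up to an additive $O(\log|t|)$, if $S$ counts only the pending jobs and charges closed sub-terms of $t$ as pointers.
\item \emph{Invariance} (Corollary~\ref{cor:inv}). With a converse simulation, both space measures satisfy the invariance thesis together with the number of $\beta$-steps.
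\item \emph{Optimality} (Theorem~\ref{thm:lower}). No Turing machine, however slow, normalizes all terms with space overhead $o(\log\log|t|)$.
\end{enumerate}

\paragraph{Related Work.} Jobs, approximants, and the external strategy come from \cite{AB}. Earlier machines that iterate weak evaluation under abstractions are due to Cr\'egut \cite{Cre} and to Gr\'egoire and Leroy \cite{GL}. The efficient strong machines in \cite{ACS,BCD} are analysed for time.

The idea of racing a fast simulation against a small one is from \cite{FKR}. If variables are charged for their indices, that race and \cite{ADL} readily give the leftmost case of our first result. What is new here is that variables cost one unit, that the scheduling is arbitrary, that the output can be left uncharged, and the lower bound.

Logarithmic space was first reached by Accattoli, Dal Lago, and Vanoni \cite{ADV}, for weak evaluation of closed terms. Their measure is the memory of an abstract machine, whose running time is not polynomial in the number of $\beta$-steps. Balabonski \cite{Bal} gives a machine-independent measure sensitive to logarithmic space, again for weak reduction. Charging parts of the initial term as pointers is an idea of this line of work. Our encoding of Turing machines in Sect.~\ref{sec:enc} follows \cite{DLA,ADV}, with the addition of streamed output. Lemma~\ref{l:subterm} is a form of the sub-term property of \cite{ADL}, and our blocks resemble Wadsworth's fully lazy splitting of an abstraction \cite{Wad}.

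\paragraph{Proofs.} All proofs are collected after the references, under the titles of the sections to which they belong.

\section{Jobs and the Measures of an Evaluation}\label{sec:jobs}
\paragraph{Terms.} Terms are given by $t::=x\mid\lambda x.t\mid t\,t$. The \emph{size} $|t|$ is the number of nodes of the syntax tree. Nodes are located by \emph{addresses}, which are strings over $\{l,r,\lambda\}$. Throughout, the initial term $t$ is closed and has a normal form $\nf(t)$. An open term can be handled by abstracting its free variables. We write $\log x$ for $\log_2\max(2,x)$.

\paragraph{Jobs, Pools, and Approximants.} A \emph{job} is a term $j=(\lambda x.s)\,u_1\cdots u_n$ with $n\geq1$. Its weak head reduct is $j^+:=s\isub{x}{u_1}\,u_2\cdots u_n$. The \emph{pool} of a term $u$, written $\pool(u)$, lists from left to right the maximal sub-term occurrences of $u$ that are jobs. Replacing them with holes $\hole$ gives the \emph{approximant} of $u$. For instance, with $I:=\lambda z.z$, the term $\lambda x.\lambda y.\,x\,(Iy)\,(Ix)$ has pool $Iy:Ix$ and approximant $\lambda x.\lambda y.\,x\hole\hole$.

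An \emph{external step} fires a job $j$ of the pool, that is, replaces it with $j^+$. This is the external reduction of \cite{AB}. A \emph{leftmost step} fires the first job. It is a classical fact that leftmost steps reach the normal form whenever there is one. An evaluation is \emph{complete} if it ends in a normal form.

\paragraph{The Job Tree.} All the external evaluations of $t$ traverse the same tree. Its root is $t$, the children of the root are the jobs in $\pool(t)$, and the children of a job $j$ are the jobs in $\pool(j^+)$. Every node carries a \emph{piece}: the approximant of $t$ for the root, and the approximant of $j^+$ for a job $j$. The abstractions of the pieces are given pairwise distinct names. The next lemma is the form in which we use the diamond property of \cite{AB}.

\begin{lemma}[Independence of jobs]\label{l:indep}
The job tree of $t$ is finite, and:
\begin{enumerate}
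\item \emph{Same jobs}: every complete external evaluation of $t$ fires each job of the tree exactly once. The leftmost one fires them in pre-order.
\item \emph{Assembly}: $\nf(t)$ is obtained by plugging, for every node, the pieces of its children into the holes of its own piece, from left to right.
\end{enumerate}
\end{lemma}

\paragraph{Measures.} Let $L:=\lceil\log(|t|+1)\rceil$, so that $L$ bits identify a node of $t$. A term is a \emph{reference} if it is equal to a closed sub-term of $t$ and has more than $L$ nodes. The \emph{weight} $\wt u$ is $L$ if $u$ is a reference. Otherwise it is $1$ plus the weights of the immediate sub-terms of $u$. Thus $\wt u\leq|u|$ always, and $\wt u\leq L$ for closed sub-terms of $t$.

\begin{definition}[Time, space, and work space]
Let $e$ be a complete external evaluation of $t$.
\begin{itemize}
\item $\Time(t)$ is the number of steps of $e$. By Lemma~\ref{l:indep}, it does not depend on $e$.
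\item $\Space(e)$ is the largest size of a term of $e$.
\item $\Work(t)$ is the largest value of $\sum_{j\in\pool(u)}\wt j$ over the terms $u$ of the leftmost evaluation of $t$.
\end{itemize}
\end{definition}
The first two are the natural measures. The third is the analogue of not counting the input and output tapes of a Turing machine. It is at most $\Space(e)$ for the leftmost $e$. None of the three mentions a machine.

Finally, let $\delta(t)$ be the largest de Bruijn index of $t$, counting from $1$, and set
\[\kappa(t):=\lceil\log(1+\min(\delta(t),L))\rceil=O(\log\log|t|).\]

\section{Preliminaries: Turing Machines}\label{sec:tm}
\paragraph{Conventions.} Machines are deterministic. They have a read-only input, a one-way write-only output, and work tapes, and only the work tapes count as space. Terms are read and printed in prefix notation with binary de Bruijn indices. In this notation, a few counters suffice to find the parent and the children of a node, to find the binder of a variable, and to compare two sub-terms. These operations thus take logarithmic space.

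\paragraph{Composition.} Suppose that a machine with space $s_1$ prints $N$ symbols, on which a second machine works in space $s_2$. Recomputing each symbol when it is needed gives the composite in space $O(s_1+s_2+\log N)$, and in time polynomial in the input length and the two running times. In particular, logspace maps compose. They also run in polynomial time.

\paragraph{Two Known Theorems.} We use the following results.

\begin{theorem}[Space hierarchy \cite{SHL}]\label{thm:hier}
For every integer $c\geq1$, some language is decidable in space $O(n^c)$ and not in space $o(n^c)$.
\end{theorem}

\begin{theorem}[Time invariance \cite{ADL}]\label{thm:adl}
In time polynomial in $|t|$ and $\Time(t)$, one can compute a term with explicit substitutions whose unfolding is $\nf(t)$.
\end{theorem}
Here, unfolding turns every explicit substitution $s[x{\leftarrow}u]$ into $s\isub xu$.

\begin{corollary}[Fast normalizer]\label{cor:fast}
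There is a machine $\Fast$ that prints $\nf(t)$ in time polynomial in $|t|$, $\Time(t)$, and $|\nf(t)|$. Moreover, the height of $\nf(t)$ is polynomial in $|t|$ and $\Time(t)$.
\end{corollary}

\section{Succinct Jobs}\label{sec:codes}
In this section, we store a job in $O(\kappa(t))$ bits per unit of weight. Free and bound variables are treated differently.

\paragraph{Free Variables and Colours.} We reserve two variables $\white$ and $\black$, the \emph{colours}, which are never bound. To \emph{colour} a term is to rename each of its free variables to one of the two. Renaming free variables preserves weights. It also commutes with $j\mapsto j^+$ and with taking pools and approximants. A \emph{$t$-job} is a job of the job tree of $t$, coloured in any way.

\paragraph{Bound Variables and Blocks.} We see terms as trees in locally nameless style \cite{Cha}: bound variables are de Bruijn indices and free variables are names. A sub-tree, or its root, is \emph{locally closed} if each of its indices points to an abstraction inside it. Firing a job only substitutes a locally closed tree into a locally closed abstraction, so indices are never renumbered. This gives an invariant.

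\begin{lemma}[Sub-term invariant]\label{l:subterm}
Every sub-tree of a $t$-job that is rooted in an abstraction is obtained from a sub-tree of $t$ rooted in an abstraction, by replacing some indices with locally closed trees.
\end{lemma}

The \emph{block} of a locally closed node $p$ is the set of nodes whose nearest locally closed ancestor is $p$, where a node counts as its own ancestor. The blocks partition the nodes of a $t$-job. A block is \emph{large} if it has more than $L$ nodes, and \emph{small} otherwise.

\begin{lemma}[Blocks]\label{l:blocks}
Let $p$ be a locally closed node of a $t$-job.
\begin{enumerate}
\item \emph{Source}: there is a node $q$ of $t$, called a \emph{source} of $p$, such that whenever the block of $p$ has an index at address $a$ from $p$, the term $t$ has the same index at address $a$ from $q$.
\item \emph{Small indices}: if the block is small, its indices are at most $\min(\delta(t),L)$.
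\end{enumerate}
\end{lemma}

\begin{definition}[Codes]
The \emph{code} of a $t$-job lists its nodes in pre-order, without descending into references. Each listed node has a tag of fixed length. The tag gives its kind (reference, abstraction, application, index, $\white$, or $\black$), whether it is locally closed, and whether its block is large. Three sorts of nodes have a further field:
\begin{center}
\begin{tabular}{|l|l|c|}
\hline
\textsc{Node} & \textsc{Field} & \textsc{Bits}\\
\hline\hline
Root of a reference & its first occurrence in $t$ & $L$\\
Any other root of a large block & its first source in $t$ & $L$\\
Index in a small block & its value & $\kappa(t)$\\
\hline
\end{tabular}
\end{center}
The code of a list of $t$-jobs is the concatenation of their codes.
\end{definition}
The values of the indices in large blocks are not written, since they can be looked up in $t$.

\begin{proposition}[Succinct codes]\label{p:codes}
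Let $P$ be a list of $t$-jobs, and let $b$ be the length of its code.
\begin{enumerate}
\item \emph{Length}: $b=O(\kappa(t)\cdot\sum_{j\in P}\wt j)$, and $b$ does not depend on the colours. The total size of $P$ is at most $b\cdot|t|$.
\item \emph{Access}: given $t$ as a second input, the maps from $P$ to its code and from the code to $P$ are computable in logarithmic space.
\end{enumerate}
\end{proposition}
By composition, any logspace operation on jobs can then be applied to codes, without ever writing the jobs in full.

\section{The Forgetful Machine}\label{sec:machine}
\paragraph{Data Structures.} The Forgetful Machine keeps the jobs on a stack, like the Leftmost EXAM of \cite{AB}, but it has no approximant, no environment, and no job names. A state $(P,c)$ consists of a list $P$ of $t$-jobs and the number $c$ of abstractions printed so far. A run depends on a parameter $h\geq0$, the number of the abstraction being watched.

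\paragraph{Transitions.} Let $u$ be a coloured term with approximant $A$. Number the abstractions of $A$ as $c+1,\ldots,c'$ in pre-order. In $A$ and in $\pool(u)$, replace the occurrences of the variables that they bind with $\black$ for abstraction number $h$, and with $\white$ for the others. If the results are $A'$ and $P'$, we set $\spl_{h,c}(u):=(A',P',c')$. The machine is:
\[
\begin{array}{|c|c|c||c|l|}
\hline
\textsc{From} & & \textsc{To} & \textsc{Prints} & \textsc{Where}\\
\hline\hline
t & \triangleleft & (P',c') & A' & \spl_{h,0}(t)=(A',P',c')\\
\hline
(j:P,\,c) & \leadsto & (P':P,\,c') & A' & \spl_{h,c}(j^+)=(A',P',c')\\
\hline
\end{array}
\]
The first line is the initialization. The run stops when the list is empty, and the sequence printed is the \emph{trace} $T_h$.

\begin{example}
Let $t=\lambda x.\lambda y.\,x\,(Iy)\,(Ix)$. For $h=1$, the lists are $I\white:I\black$, then $I\black$, then the empty one. The traces for $h=1,2$ are
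\[T_1=(\lambda\lambda.\,\black\hole\hole,\ \white,\ \black)\qquad T_2=(\lambda\lambda.\,\white\hole\hole,\ \black,\ \white).\]
Either trace gives the shape of $\nf(t)=\lambda x.\lambda y.\,x\,y\,x$. Each variable is black in the trace that watches its binder.
\end{example}

\begin{lemma}[Runs and read-back]\label{l:runs}
\begin{enumerate}
\item \emph{Runs}: every run has $\Time(t)$ transitions. Its lists are the pools of the leftmost evaluation, and $T_h$ is the sequence of the pieces in pre-order. In both, the variable bound by the $h$-th printed abstraction is coloured $\black$, and the other variables bound in pieces are coloured $\white$.
\item \emph{Read-back}: let $H$ be the number of abstractions of $\nf(t)$. Then $\nf(t)$ is computable in logarithmic space from $T_0,\ldots,T_H$.
\end{enumerate}
\end{lemma}

The counters $c$ and $h$ can be as large as the output. They still fit in the space of the codes, because a terminating run with $h=0$ cannot repeat a list.

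\begin{proposition}[Normalizing with one pool]\label{p:pool}
Let $b$ be $1$ plus the largest code length of a coloured pool of the leftmost evaluation. A Turing machine prints $\nf(t)$ in space $O(b+\log|t|)$ and in time polynomial in $|t|$, $\Time(t)$, and $b$.
\end{proposition}

\paragraph{Forgetting the Pool.} Another scheduling may keep the terms much smaller than the leftmost one does. We can match it without finding it. All schedulings fire the same jobs, and the symbol at a given address of $\nf(t)$ depends on only one branch of the job tree. So it is enough to store an address and a single job.

\begin{proposition}[Normalizing with one job]\label{p:job}
Let $b$ be $1$ plus the largest code length of a $t$-job. A Turing machine prints $\nf(t)$ in space $O(b+|\nf(t)|+\log|t|)$ and in time polynomial in $|t|$, $\Time(t)$, $|\nf(t)|$, and $b$.
\end{proposition}

\section{Evaluations to Turing Machines}\label{sec:main}
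The two machines above are small but may be slow, because $b$ can be exponential in $\Time(t)$. When $b$ is that large, however, there is room to run $\Fast$. Following \cite{FKR}, we race the two methods.

\begin{theorem}[Simultaneous time and space]\label{thm:main}
There are two Turing machines that, given a closed normalizable term $t$, print $\nf(t)$ in time polynomial in $|t|$, $\Time(t)$, and $|\nf(t)|$, and such that:
\begin{enumerate}
\item \emph{Natural space}: the first uses space $O(\kappa(t)\cdot\Space(e))$, for every complete external evaluation $e$ of $t$.
\item \emph{Work space}: the second uses space $O(\kappa(t)\cdot\Work(t)+\log|t|)$.
\end{enumerate}
The polynomial and the hidden constants do not depend on $t$ or $e$.
\end{theorem}
A machine that prints $\nf(t)$ needs time $|\nf(t)|$. When the result is a string, this parameter can be dropped, as the next section shows.

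\section{Turing Machines to Evaluations}\label{sec:enc}
\paragraph{Strings and Programs.} For $d\in\{0,1\}$, let $\mathsf{cons}_d(u)$ abbreviate $\lambda x_0x_1x_\epsilon.\,x_d\,u$, with $x_0,x_1,x_\epsilon$ not free in $u$. The Scott encoding of binary strings is
\[\str\epsilon:=\lambda x_0x_1x_\epsilon.\,x_\epsilon\qquad\qquad\str{dw}:=\mathsf{cons}_d(\str w).\]
A \emph{program} is a closed term $p$. It \emph{computes} $f:\{0,1\}^*\to\{0,1\}^*$ if $\nf(p\,\str w)=\str{f(w)}$ for all $w$. The indices of $\str w$ are at most $3$, so $\kappa(p\,\str w)$ is bounded by a constant depending only on $p$.

\paragraph{Register Machines.} We pass through machines with states $1,\ldots,m$ and string registers $r_1,\ldots,r_\rho$. Write $\bar c$ for $c_1\cdots c_m$ and $\bar r$ for $r_1\cdots r_\rho$, and let $G_q:=c_q\,\bar c\,\bar r$. A state $q$ is translated to the closed term $Q_q:=\lambda\bar c.\lambda\bar r.\,B_q$, where the body depends on the instruction of $q$:
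\begin{center}
\begin{tabular}{|l|l|}
\hline
\textsc{Instruction} & \textsc{Body} $B_q$\\
\hline\hline
$r_i:=\epsilon$, go to $q'$ & $G_{q'}\isub{r_i}{\str\epsilon}$\\
$r_i:=r_{i'}$, go to $q'$ & $G_{q'}\isub{r_i}{r_{i'}}$\\
push $d$ on $r_i$, go to $q'$ & $G_{q'}\isub{r_i}{\mathsf{cons}_d(r_i)}$\\
pop $r_i$, go to $q_0$, $q_1$, or $q_\epsilon$ accordingly & $r_i\,(\lambda r_i.G_{q_0})\,(\lambda r_i.G_{q_1})\,G_{q_\epsilon}$\\
print $d$, go to $q'$ & $\mathsf{cons}_d(G_{q'})$\\
halt & $\str\epsilon$\\
\hline
\end{tabular}
\end{center}
Printing is where strong evaluation is used. The printed symbol moves into the approximant, and the computation continues as a job under its abstractions.

\begin{proposition}[Encoding]\label{p:enc}
For every Turing machine $M$ with binary input and output, there is a program $p$ with the following property. Suppose that $M$, on an input $w$ of length $n$, prints $v$ and halts, in time $\tau$ and space $s$. Then $p\,\str w$ has a unique complete external evaluation $e$, its normal form is $\str v$, and:
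\begin{enumerate}
\item $\Time(p\,\str w)=O((\tau+1)(n+2)^2)$;
\item $\Work(p\,\str w)=O(s+\log n)$;
\item $\Space(e)=O(s+n+|v|+1)$.
\end{enumerate}
\end{proposition}

\begin{corollary}[Invariance for strong evaluation]\label{cor:inv}
Let $f:\{0,1\}^*\to\{0,1\}^*$, $\tau(n)\geq n+2$, and $s(n)\geq\log n$. The following are equivalent, where $n=|w|$:
\begin{enumerate}
\item A Turing machine computes $f$ in time $\tau(n)^{O(1)}$ and space $O(s(n))$.
\item A program $p$ computes $f$ with $\Time(p\,\str w)=\tau(n)^{O(1)}$ and $\Work(p\,\str w)=O(s(n))$.
\end{enumerate}
If $s(|w|)\geq|w|+|f(w)|$ for all $w$, then for every external strategy they are also equivalent to:
\begin{enumerate}
\item[3.] A program $p$ computes $f$ with $\Time(p\,\str w)=\tau(n)^{O(1)}$ and $\Space(e_w)=O(s(n))$, where $e_w$ is the evaluation of $p\,\str w$ by that strategy.
\end{enumerate}
In particular, programs of logarithmic work space compute exactly the logspace functions.
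\end{corollary}

\section{The Overhead Is Optimal}\label{sec:lower}
For a fixed program, $\kappa$ is a constant. We now show that its growth over all terms cannot be avoided, because an evaluation can really store and use $\log\log|t|$ bits per constructor.

\paragraph{Dense Letters.} Let $[k]:=\{1,\ldots,k\}$. A \emph{letter} $a=a_1\cdots a_k\in[k]^k$ carries $k\log k$ bits. We represent it by a term of size $3k+2$:
\[\widehat a:=\lambda f.\lambda x_1\ldots x_k.\,f\,x_{a_1}\cdots x_{a_k}.\]
With $\pi_i:=\lambda z_1\ldots z_k.z_i$, the term $\widehat a\,\pi_i\,u_1\cdots u_k$ reduces to $u_{a_i}$ by weak head steps, so letters can be read. To write them, the initial term carries a table containing all of them. The table fits as long as $k^k$ is a small power of $|t|$, which allows $\log k=\Theta(\log\log|t|)$.

\begin{proposition}[Dense encoding]\label{p:dense}
Let $X$ be a language decidable in space $O(n^c)$, with $c\geq1$. From every sufficiently long word $w$, of length $n$, one can build in space $O(n^2)$ a closed term $t_w$ such that:
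\begin{enumerate}
\item \emph{Size}: $|t_w|$ is $\Omega(n/\log n)$ and $O(n)$.
\item \emph{Result}: $\nf(t_w)$ is $\str1$ if $w\in X$, and $\str0$ otherwise.
\item \emph{Space}: $t_w$ has a unique complete external evaluation $e$, and $\Space(e)=O(n^c/\log\log n)$.
\end{enumerate}
\end{proposition}

The space hierarchy theorem turns this into a lower bound. The additive term in the statement shows that the bound is not an effect of the bit length of the input.

\begin{theorem}[Optimality]\label{thm:lower}
Let $g(n)=o(\log\log n)$ and $d\in\mathbb N$. No Turing machine prints $\nf(t)$, for all closed normalizable $t$, in space $O(g(|t|)\cdot\Space(e)+|t|^d)$, where $e$ is the leftmost evaluation of $t$. The same holds with $\Work(t)$ in place of $\Space(e)$.
\end{theorem}

\section{Conclusions}
The number of $\beta$-steps and the size of the largest term form a reasonable cost model for the strong $\lambda$-calculus, under every external strategy. The constant in the space overhead depends on the program, and in the worst case it grows as the double logarithm of the size of the initial term. For the leftmost strategy, leaving the input and the output uncharged extends invariance to logarithmic space.

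Two questions remain. For schedulings other than the leftmost one, we match the natural space but not the analogue of the work space, when the normal form is arbitrary. For strategies that are not external, such as innermost evaluation, open terms are substituted inside pending redexes. Lemma~\ref{l:subterm} then fails, and our upper bounds do not apply.

\appendix
\section{Proof Appendix}
The sections below follow the order of the paper.

\section{Jobs and the Measures of an Evaluation}
\begin{proof}[of Lemma~\ref{l:indep}]
Call a term with holes \emph{stable} if the left child of each of its applications is a variable or an application. We make three observations.
\begin{itemize}
\item Approximants are stable, because an application whose left child is an abstraction or a job is itself a job.
\item Plugging a stable term into a hole of a stable term gives a stable term, because holes are never left children.
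\item If the holes of a stable term are filled with jobs, these jobs form the pool of the result. Indeed, the left spine of every application outside them ends in a variable.
\end{itemize}
By induction on the length of an external evaluation, we obtain the following. The root and the jobs fired so far form a set $F$ of nodes of the job tree, closed under parents. The approximant of the current term is the assembly of the pieces of $F$. Its pool consists of the nodes outside $F$ whose parent is in $F$, from left to right. Each step adds one such node to $F$.

Every redex lies in a job of the pool. So the current term is normal exactly when its pool is empty, that is, when $F$ is the whole tree. The leftmost evaluation terminates, hence the tree is finite. Both points follow, since always firing the first job is a pre-order traversal.\qed
\end{proof}

\section{Preliminaries: Turing Machines}
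\begin{proof}[of Corollary~\ref{cor:fast}]
Take the term given by Theorem~\ref{thm:adl}. Compute bottom-up, in polynomial time, the free variables of the unfolding of each of its sub-terms. Then unfold recursively, skipping $u$ in $s[x{\leftarrow}u]$ when $x$ is not free in the unfolding of $s$. Each unfolding computed is no larger than that of the parent sub-term, and hence no larger than $\nf(t)$. This gives $\Fast$.

The height of $s\isub xu$ is at most the sum of the heights of $s$ and $u$. By induction, the height of an unfolding is at most the size of the term being unfolded.\qed
\end{proof}

\section{Succinct Jobs}
\begin{proof}[of Lemma~\ref{l:subterm}]
Call a locally closed tree \emph{good} if all its sub-trees rooted in abstractions have the stated form. The term $t$ and all names are good. An application of locally closed trees is good exactly when both are.

Let $\lambda.s$ and $u$ be good. \emph{Opening} $\lambda.s$ with $u$ replaces, in $s$, the indices pointing to the removed abstraction with $u$. No index is renumbered, because $u$ is locally closed and all the other indices of $s$ point inside $s$. We claim that the result is good. Consider one of its sub-trees rooted in an abstraction. There are two cases.
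\begin{itemize}
\item \emph{It lies in a copy of $u$.} Then it has the stated form because $u$ is good.
\item \emph{It comes from a sub-tree $s'$ of $s$}, in which some indices pointing outside $s'$ have been replaced with $u$. By hypothesis, $s'$ is a sub-tree of $t$ with some indices replaced by locally closed trees. An index pointing outside $s'$ cannot lie in one of those trees, so it is an index of the sub-tree of $t$. Replacing it with $u$ preserves the stated form.
\end{itemize}
Thus $j^+$ is good if $j$ is. The jobs in the pool of a good tree are good, since they are reached by passing to children of applications and by opening abstractions with names. So all the jobs of the job tree are good. Finally, $t$ is closed, so names occur only in the replacing trees, and colouring preserves goodness.\qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:blocks}]
Both points are vacuous if the block has no index. Otherwise $p$ has a child that is not locally closed, so $p$ is an abstraction.
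\begin{enumerate}
\item By Lemma~\ref{l:subterm}, the sub-tree at $p$ is the sub-tree of $t$ at some node $q$, with some indices replaced by locally closed trees. These trees lie strictly below $p$, so they are disjoint from its block. Every node of the block is thus an unchanged node of the sub-tree at $q$.
\item By the first point, an index of the block is at most $\delta(t)$. Its binder is on the path from $p$ to the index, and this path lies in the block. So the index is also at most the size of the block, which is at most $L$.\qed
\end{enumerate}
\end{proof}

\begin{proof}[of Proposition~\ref{p:codes}]
\begin{enumerate}
\item By Lemma~\ref{l:blocks}, all the fields exist and fit in the stated number of bits. A listed reference takes $O(L)$ bits and contributes $L$ to the weight. Any other listed node contributes $1$ and takes $O(\kappa(t))$ bits, apart from its source field.

References are locally closed. So if the root of a large block is listed and is not a reference, then all the nodes of the block are listed and none is a reference. There are more than $L$ of them, and blocks are disjoint. The source fields thus add at most one bit per listed node.

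Colours affect only the tags, whose length is fixed. Each listed node stands for one node or for a sub-term of $t$, which gives the bound $b\cdot|t|$.

\item \emph{Encoding.} The numbers $L$ and $\kappa(t)$ are computed by scanning $t$. Each of the following needs a constant number of pointers and counters:
\begin{itemize}
\item testing that a node is locally closed;
\item finding the root and the size of the block of a node;
\item testing that a node is the root of a reference, or lies below one, by comparison with all the sub-terms of $t$;
\item testing that $q$ is a source of $p$. For each index of the block, walk down to it from $p$, repeat the same moves in $t$ from $q$, and compare.
\end{itemize}
The encoder goes through the nodes in order, and finds sources by trying all $q$.

\emph{Decoding.} A tag determines the length of its field and the number of listed children. The code is thus a list of trees in prefix notation, and can be navigated in logarithmic space. A reference is copied from $t$. For an index in a large block, find its nearest ancestor tagged as locally closed. Walk down from there to the index, repeating the moves in $t$ from the recorded source, and print the index found. All other nodes are explicit.\qed
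\end{enumerate}
\end{proof}

\section{The Forgetful Machine}
\begin{proof}[of Lemma~\ref{l:runs}]
\begin{enumerate}
\item By induction on the number of transitions. The initialization prints the piece of the root and lists its children, coloured as stated. Suppose that the first job of the list is a colouring of the node $j$. Colouring commutes with firing and with taking pools and approximants. So the transition prints the piece of $j$ and replaces $j$ with its children, as the leftmost step does. Variables bound in earlier pieces keep their colours, and $\spl$ colours those bound in the new piece as stated.

\item The traces differ only in their colours. Let $T_0=(A_0,\ldots,A_N)$, and let $n_i$ be the number of holes of $A_i$. Since the pieces are in pre-order, the piece to be plugged into the $r$-th hole of $A_i$ is $A_{i'}$, for the least $i'>i$ such that
\[\textstyle\sum_{i<l<i'}(n_l-1)=1-r.\]
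This is computable with counters, and so is the inverse map, by trying all holes. See each hole as a unary node whose child is the root of the piece plugged into it. We obtain a tree whose parent and child functions are logspace, so it can be traversed in pre-order in logarithmic space. By Lemma~\ref{l:indep}.2, printing its nodes other than holes prints the shape of $\nf(t)$.

Since $\nf(t)$ is closed, each variable leaf is black in exactly one trace $T_h$, and its binder is the $h$-th abstraction of the trace. Its de Bruijn index is found by walking up to that binder and counting abstractions.\qed
\end{enumerate}
\end{proof}

\begin{proof}[of Proposition~\ref{p:pool}]
\emph{Counting.} When $h=0$, all colours are white, so each list determines the next one regardless of $c$. The run terminates, so its lists are pairwise distinct. Their codes are then distinct strings of length less than $b$, and $\Time(t)<2^b$.

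Every job has size at most $b|t|$, so its reduct has size at most $(b|t|)^2$. Hence every piece has size at most $(b|t|)^2$. It follows that $H$, the counter $c$, and the total length of $T_0,\ldots,T_H$ are polynomial in $|t|$, $\Time(t)$, and $b$. Their logarithms are $O(b+\log|t|)$.

\emph{Printing the traces.} On terms in prefix notation, $j\mapsto j^+$ and $\spl$ are logspace maps. By Proposition~\ref{p:codes}.2 and composition, the next code, the next counter, and the printed piece are logspace functions of $t$, $h$, and the current code and counter. We store only the current and the next code and counter, together with $h$ and $H$. In particular, the reduct $j^+$ is never stored. The run with $h=0$ yields $H$, after which we do the runs with $h=1,\ldots,H$. This prints all the traces within the stated time and space.

\emph{Reading back.} Compose with the map of Lemma~\ref{l:runs}.2. By the counting above, this adds $O(b+\log|t|)$ space and keeps the time polynomial.\qed
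\end{proof}

\begin{proof}[of Proposition~\ref{p:job}]
A \emph{query} consists of the address $a$ of a node of $\nf(t)$ and a prefix $a'$ of $a$. It asks for the constructor at $a$ and, if that is a variable, whether its binder is at $a'$.

\emph{Answering a query.} We proceed in rounds. A round works on a coloured term $u$ and a prefix $a_0$ of $a$. In the first round, $u=t$ and $a_0$ is empty. In later rounds, $u=j^+$ for the stored job $j$.

Let $A$ be the approximant of $u$. In $A$ and in $\pool(u)$, colour the variable bound by the abstraction at address $a_1$ of $A$ black if $a_0a_1=a'$, and white otherwise. Then follow in $A$ the part of $a$ after $a_0$. If the walk meets a hole, store the code of the job in that hole, extend $a_0$ up to the hole, and start a new round. Otherwise, answer with the constructor or the colour reached.

By induction on the rounds and Lemma~\ref{l:indep}.2, $A$ is a piece placed at address $a_0$ of $\nf(t)$, and the black variables are exactly those bound at $a'$. So the answer is correct. The rounds descend a branch of the job tree, so there are at most $\Time(t)+1$ of them. Each round is a logspace function of $t$, the addresses, and the stored code.

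\emph{Printing.} Start from the empty address. At an abstraction, print it and append $\lambda$ to the address. At an application, print it and append $l$. At a variable, try all prefixes $a'$ to find the binder, and print the number of letters $\lambda$ in $a$ after $a'$. Then cut the address at its last $l$ and replace that letter with $r$, or stop if there is none.

This takes $O(|\nf(t)|^2)$ queries. The machine stores two codes, a constant number of addresses of length at most $|\nf(t)|$, and logarithmic scratch space.\qed
\end{proof}

\section{Evaluations to Turing Machines}
\begin{proof}[of Theorem~\ref{thm:main}]
\emph{Space.} For the first point, take the machine of Proposition~\ref{p:job}. By Lemma~\ref{l:indep}.1, every job of the tree is a sub-term of a term of $e$, so its weight is at most $\Space(e)$. Proposition~\ref{p:codes} then gives $b=O(\kappa(t)\cdot\Space(e))$. Both $|t|$ and $|\nf(t)|$ are at most $\Space(e)$, so the space bound holds.

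For the second point, take the machine of Proposition~\ref{p:pool}. There, $b=O(\kappa(t)\cdot\Work(t)+1)$ by Proposition~\ref{p:codes}.

\emph{Time.} Call the chosen machine the \emph{small} one. We precede it with a \emph{survey}, in which nothing is printed. For Proposition~\ref{p:job}, the survey is the whole computation. For Proposition~\ref{p:pool}, it is the run with $h=0$, whose initialization and transitions we also call rounds. In both cases:
\begin{itemize}
\item the number of rounds is polynomial in $\Time(t)$ and $|\nf(t)|$;
\item a round reads at most one earlier code, and takes time polynomial in the length of that code, $|t|$, and $|\nf(t)|$;
\item the codes that the small machine computes have the same lengths as those of the survey.
\end{itemize}
Whenever the survey produces a code, of length $\ell$, we pause and run $\Fast$ on $t$ for $\ell$ steps, without printing. If $\Fast$ halts, we run it again with printing, and stop. Otherwise we erase its tapes and resume. If the survey ends, we run the small machine.

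The runs of $\Fast$ take space $O(\ell)$, so the space bound is preserved. Let $\theta$ be the running time of $\Fast$ on $t$, which is polynomial by Corollary~\ref{cor:fast}. The survey resumes only if $\ell<\theta$. So every code read by a round is shorter than $\theta$, and the survey takes polynomial time. If it ends, then all the codes of the small machine are shorter than $\theta$, and that machine takes polynomial time too.\qed
\end{proof}

\section{Turing Machines to Evaluations}
\begin{proof}[of Proposition~\ref{p:enc}]
\emph{From $M$ to registers.} Each work tape is kept in two registers, with symbols coded by bit strings of fixed length. Register $r_1$ always holds $w$, and another register holds the position of the input head in binary. To read the input, copy $r_1$ to a scratch register and pop it while decrementing a copy of the position. A step of $M$ takes $O((n+2)^2)$ instructions. Every register always holds a suffix of $w$ or a string of length $O(s+\log n)$.

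\emph{From registers to terms.} Let $\bar Q:=Q_1\cdots Q_m$. The configuration with state $q$ and register contents $w_1,\ldots,w_\rho$ is represented by the closed job $Q_q\,\bar Q\,\str{w_1}\cdots\str{w_\rho}$. With initial state $1$, let
\[p:=\lambda x.\,Q_1\,\bar Q\,x\,\str\epsilon\cdots\str\epsilon.\]
Then $p\,\str w$ reaches the initial configuration in one step. From a configuration, $m+\rho$ weak head steps lead to the body $B_q$ with $\bar Q$ and the registers substituted. Cases:
\begin{itemize}
\item \emph{Assignment or push.} The term obtained is the next configuration.
\item \emph{Pop.} The term is $\str{w_i}\,F_0\,F_1\,F_\epsilon$, where the $F$'s are the three branches. If $w_i=\epsilon$, three steps give $F_\epsilon$, which is the next configuration. If $w_i=dw'$, three steps give $F_d\,\str{w'}$, and one more gives the next configuration.
\item \emph{Print.} The term is $\mathsf{cons}_d(C)$, where $C$ is the next configuration. Its approximant is $\mathsf{cons}_d(\hole)$ and its only job is $C$.
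\item \emph{Halt.} The term is $\str\epsilon$.
\end{itemize}
The pool never has more than one job, so the complete external evaluation is unique. It ends in $\str v$, and it takes a bounded number of steps per instruction.

Every job met has the form $D\langle\str{v_1},\ldots,\str{v_i}\rangle$. Here $D$ is one of finitely many terms with holes, depending only on $M$, and each $v_l$ is the content of a register or its tail. By induction on $D$, the weight of the job is at most $L\cdot|D|+\sum_l\wt{\str{v_l}}$. If $v_l$ is a suffix of $w$, then $\str{v_l}$ is a closed sub-term of $p\,\str w$, of weight at most $L=O(\log n)$. Otherwise its size is $O(s+\log n)$. This bounds $\Work$.

Finally, the job has size $O(s+n+1)$ and the approximant has size $O(|v|+1)$, which bounds $\Space(e)$.\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:inv}]
Point 1 implies points 2 and 3 by Proposition~\ref{p:enc}.

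Conversely, compose the logspace map $w\mapsto t:=p\,\str w$ with the appropriate machine of Theorem~\ref{thm:main}, and turn the printed $\str{f(w)}$ into $f(w)$ with a finite-state transducer. We have $\kappa(t)=O(1)$ and $\log|t|=O(s(n))$, so the space is $O(s(n))$. The size of a Scott string is linear in its height. By Corollary~\ref{cor:fast}, $|\nf(t)|$ is then polynomial in $n$ and $\Time(t)$, so the time is $\tau(n)^{O(1)}$.

The space bounds in both directions do not depend on the time bounds, which gives the last claim.\qed
\end{proof}

\section{The Overhead Is Optimal}
\begin{proof}[of Proposition~\ref{p:dense}]
\emph{Parameters.} Let $M$ decide $X$ on a single two-way infinite tape that initially holds $w$, with alphabet $\Delta$, visiting $O(n^c)$ cells. Let $k$ be the largest integer with $k^k\leq\sqrt n$, and let $\ell:=\lfloor\log_{|\Delta|}k^k\rfloor$. For large $n$,
\[k\log k=\Theta(\log n),\qquad \ell=\Theta(\log n),\qquad k/\ell=O(1/\log\log n).\]
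Group the cells $\ell$ at a time, and code each group as a letter of $[k]^k$ by a change of base. Keep the position of the head within its group in the state. This gives a machine $M'$ over the alphabet $[k]^k$, with $m=O(\log n)$ states, that visits $O(n^c/\ell)$ cells. Its head moves left, moves right, or stays. On letters that code no group, it rejects.

\emph{Branching on a letter.} Given closed terms $N_a$ for $a\in[k]^k$, define $D_y$ for the strings $y$ over $[k]$ of length at most $k$:
\[D_y:=\lambda z.\,N_y\ \text{ if }|y|=k,\qquad D_y:=\lambda z.\,z\,\pi_{|y|+1}\,D_{y1}\cdots D_{yk}\,z\ \text{ if }|y|<k.\]
If $|y|=i-1<k$, weak head steps give
\[D_y\,\widehat a\ \to\ \widehat a\,\pi_i\,D_{y1}\cdots D_{yk}\,\widehat a\ \to^*\ \pi_i\,D_{ya_1}\cdots D_{ya_k}\,\widehat a\ \to^*\ D_{ya_i}\,\widehat a.\]
Hence $D_\epsilon\,\widehat a\to^*N_a$.

\emph{Tapes.} Let $u::u'$ abbreviate $\lambda f.\,f\,u\,u'$, associating to the right. Let $\square$ be the letter of a blank group, $\omega:=\lambda x.(\widehat\square::(x\,x))$, and $Z:=\omega\,\omega$. Then $Z\to\widehat\square::Z$. A half-tape is represented by a term $\widehat{a^1}::\cdots::\widehat{a^i}::Z$. If $U$ represents a half-tape with first letter $a$, then $U\,F$ reduces in one or two weak head steps to $F\,\widehat a\,U'$, where $U'$ represents the rest.

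\emph{States.} For a state $q$ and a letter $a$, let $N_{q,a}:=\lambda\bar c.\lambda l.\lambda r.\,B$, where $B$ depends on the action of $M'$:
\begin{center}
\begin{tabular}{|l|l|}
\hline
\textsc{Action} & \textsc{Body} $B$\\
\hline\hline
write $a'$, stay, go to $q'$ & $c_{q'}\,\bar c\ l\ (\widehat{a'}::r)$\\
write $a'$, move right, go to $q'$ & $c_{q'}\,\bar c\ (\widehat{a'}::l)\ r$\\
write $a'$, move left, go to $q'$ & $l\,(\lambda z.\lambda l'.\,c_{q'}\,\bar c\ l'\,(z::\widehat{a'}::r))$\\
halt with answer $d\in\{0,1\}$ & $\str d$\\
\hline
\end{tabular}
\end{center}
Let $D^q$ be the term $D_\epsilon$ for the family $(N_{q,a})_a$, and set
\[Q_q:=\lambda\bar c.\lambda l.\lambda r.\,r\,(\lambda z.\lambda r'.\,D^q\,z\,\bar c\ l\ r').\]
A configuration is represented by $Q_q\,\bar Q\,U\,V$. The term $U$ represents the half-tape to the left of the head, read leftwards, and $V$ the half-tape starting at the head. If $V$ has first letter $a$ and rest $V'$, then
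\[Q_q\,\bar Q\,U\,V\ \to^*\ V\,(\lambda z.\lambda r'.\,D^q\,z\,\bar Q\,U\,r')\ \to^*\ D^q\,\widehat a\,\bar Q\,U\,V'\ \to^*\ N_{q,a}\,\bar Q\,U\,V'.\]
By the table, the last term reduces to the next configuration or to the answer.

Let $t_w$ represent the initial configuration. All the steps above are weak head steps, so every term before the answer is a single job. The complete external evaluation of $t_w$ is therefore unique, and it gives the stated result.

\emph{Sizes.} Each $N_{q,a}$ has size $O(m+k)=O(\log n)$. There are at most $2k^k$ strings $y$, so $D^q$ and $Q_q$ have size $O(\sqrt n\log n)$.

The only variables that receive a term containing a half-tape are $l,r,l',r'$ and the $f$ of $::$. Each occurs at most once in its scope, so half-tapes are never duplicated. Together they have size $O(k\cdot n^c/\ell)=O(n^c/\log\log n)$.

The rest of any term in the reductions above consists of $O(m+k)$ copies of terms $Q_q$ and $D_y$, and $O(m+k)$ further nodes. Its size is thus $O(\sqrt n\log^2n)$, which is $O(n/\log\log n)$. This bounds $\Space(e)$.

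The initial tape has $\lceil n/\ell\rceil$ letters, so $|t_w|$ is $\Omega(n/\log n)$ and $O(n)$. Each entry of the table of $M'$ is computed by arithmetic on $O(\log n)$ bits, and $t_w$ takes $O(n\log n)$ bits. So $t_w$ can be written down in space $O(n^2)$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
Suppose that such a machine exists. We may assume $d\geq2$. Let $c:=d+1$, and let $X$ be given by Theorem~\ref{thm:hier}. Decide $X$ as follows. Short words are looked up in a finite table. For a longer word $w$, write $t_w$ on a work tape and run the supposed machine on it.

By Proposition~\ref{p:dense}.1, $|t_w|$ tends to infinity and is $O(n)$, so $g(|t_w|)=o(\log\log n)$. The space used is then
\[O(n^2)+o(\log\log n)\cdot O(n^c/\log\log n)+O(n^d)=o(n^c),\]
contradicting the choice of $X$. The claim for $\Work(t)$ follows from $\Work(t)\leq\Space(e)$.\qed
\end{proof}

\end{document}
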